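\documentclass[11pt]{article}
\usepackage[a4paper,scale=0.82]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\ini}{{\rm ini}}
\newcommand{\step}[1]{\par\smallskip\underline{\emph{#1:}}\ }
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{result}{Main result}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Thermal activation and hysteresis in\\ discrete forward-backward diffusion equations}
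\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add conservative noise of temperature $\theta$ to a diffusion lattice with general bistable nonlinearity in any space dimension. We then pass to the parabolic scaling limit $\eps\to0$ in the regime $\theta\to0$, $\theta\log\eps^{-2}\to b>0$.

The first part is heuristic. It explains why phase interfaces should move at those two values of the chemical potential for which an energy barrier of a single site equals $b$.

The second part contains the proof. If $b$ is at least the barrier at phase coexistence, the lattice converges to the classical Stefan problem. Otherwise the solutions are still compact, and every limit is an entropy solution of a Stefan problem whose hysteresis loop is determined by $b$. The main tool is an induction over length scales that carries Kramers' law from single sites to the macroscopic level.
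\end{abstract}

{\small\noindent Keywords: \emph{forward-backward diffusion in lattices, hydrodynamic limit, metastability, hysteresis}\\
MSC (2020): 60K35, 35R25, 74N30, 82C26}

\tableofcontents

\section{Introduction}

The lattice equation $\dot u_x=\Delta\Phi'(u_x)$ with a double-well potential $\Phi$ is a basic model for phase transitions with a conserved order parameter. In this paper we couple it to a heat bath and consider
\begin{equation}\label{lattice}
du_x=\Delta p_x\,dt+\sqrt{2\theta}\,\dv dB_x,\qquad p_x=\Phi'(u_x),\qquad x\in(\mathbb Z/N\mathbb Z)^d .
\end{equation}
Here $\nabla$ is the forward difference, $\dv=-\nabla^*$, $\Delta=\dv\nabla$, and $B$ consists of independent Brownian motions, one for each bond. We write $(u_*,u^*)$ for the spinodal interval, on which $\Phi''<0$, and set $p^*=\Phi'(u_*)$, $p_*=\Phi'(u^*)$.

With $\eps=1/N$, $\tau=\eps^2t$ and $\xi=\eps x$, the formal continuum limit of \eqref{lattice} at low temperature is
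\begin{equation}\label{pde}
\partial_\tau U=\Delta P,\qquad P=\Phi'(U).
\end{equation}
This equation is ill-posed. It has to be completed by a law for the phase interfaces, and the two extreme temperature regimes of \eqref{lattice} give different laws.

For $\theta=0$ one expects maximal hysteresis: an interface moves in one direction at $P=p^*$, moves in the other at $P=p_*$, and is pinned in between. Helmers and Herrmann proved this for a single interface in one dimension, with bilinear $\Phi'$ in \cite{HH13} and trilinear $\Phi'$ in \cite{HH18}. The same rule follows from the entropy inequalities of the viscous regularization \cite{Plo94,EP04}; see also \cite{MTT09,HJ24}.

For fixed $\theta>0$, on the other hand, \eqref{lattice} is the Ginzburg--Landau model of Guo, Papanicolaou and Varadhan \cite{GPV88}. Its hydrodynamic limit is a forward diffusion equation with a convex free energy. Sending $\theta\to0$ afterwards replaces $\Phi$ by its convex envelope $\Phi^{**}$. This gives the classical Stefan problem, in which all interfaces sit at the Maxwell value $p_M$.

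The two limits therefore do not commute. It is natural to ask how much noise the hysteresis can withstand, and which law holds in between. We answer this for the whole range
\begin{equation}\label{regime}
\theta\to0,\qquad \theta\log\eps^{-2}\to b\in(0,\infty].
\end{equation}
Let $H_-(p)$ and $H_+(p)$ be the depths of the left and right well of $\Phi(u)-pu$, and let $b_c=H_\pm(p_M)$. Define thresholds $p_b\le p_M\le p^b$ by
\begin{equation}\label{thresholds}
H_+(p_b)=H_-(p^b)=b\quad\text{if }b<b_c,\qquad p_b=p^b=p_M\quad\text{if }b\ge b_c .
\end{equation}
The following statement summarizes Theorem \ref{thm:main}.

\begin{result}
Let $d\ge1$, let $\Phi$ be a smooth double-well potential with quadratic growth, and assume \eqref{regime}. The initial data may contain arbitrary interfaces and microscopic phase mixtures, and are well prepared if $b<b_c$.
\begin{enumerate}
\item \emph{Compactness:} The laws of the rescaled fields $p_x$ are tight in the strong $L^1$ topology. The fraction of sites in the spinodal interval tends to zero.
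\item \emph{Classical limit:} For $b\ge b_c$ the lattice converges to the unique solution of $\partial_\tau U=\Delta(\Phi^{**})'(U)$.
\item \emph{Hysteretic limit:} For $b<b_c$ every limit is an entropy solution of \eqref{pde} with the hysteresis loop $[p_b,p^b]$. In particular, wherever $P$ is continuous, an interface can advance only at $P=p^b$ and recede only at $P=p_b$.
\end{enumerate}
\end{result}

The loop shrinks continuously from $[p_*,p^*]$ to $\{p_M\}$ as $b$ grows from $0$ to $b_c$. We do not prove uniqueness of entropy solutions for $b<b_c$, so convergence in that regime is in general along subsequences. For the deterministic thresholds, uniqueness results in special settings can be found in \cite{Vis06,MTT09,HH13}.

The closest earlier work is by Herrmann, Niethammer and Vel\'azquez \cite{HNV12,HNV14}. They found and justified the thresholds \eqref{thresholds} for a Fokker--Planck equation in one variable with a dynamical constraint. That is a mean-field model without spatial structure, and its limit is a rate-independent ODE. Noise-reduced hysteresis for a single particle is studied in \cite{BG02}. Stefan problems without hysteresis have been derived from various particle systems, see for instance \cite{LV06}. We know of no earlier hydrodynamic limit for a nearest-neighbor system in the metastable regime $b<b_c$.

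Several ideas in the proof are borrowed. The entropy production method comes from \cite{GPV88}. The entropy inequalities, and their use for compactness, go back to \cite{Plo94}. We also use exponential weights in the manner of Agmon, Stein's kernel, the logarithmic convexity argument of Agmon and Nirenberg, and exponential martingales as in Freidlin--Wentzell theory. The comparison of two scales follows the commutator method of \cite{CET94}, combined with a square function estimate as in \cite{Dor85}.

In \S\ref{sec:heur} we state our assumptions, explain the thresholds and the obstacles to a proof, and define the limit model. The analysis is carried out in \S\ref{sec:rig}. We establish local equilibrium in \S\ref{sec:le} and count the phase transitions in \S\ref{sec:escape}. We then introduce a hierarchy of coarse-grained fields in \S\ref{sec:cg}, run the induction over scales in \S\ref{sec:ind}, and pass to the limit in \S\ref{sec:limit}. Appendix \ref{app} contains two deterministic estimates.

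\section{Heuristic arguments and the limit model}\label{sec:heur}

\subsection{Gradient flow structure and macroscopic data}

\begin{assumption}[potential and temperature]\label{ass:pot}
We have $\Phi\in C^3(\mathbb R)$, and $\Phi'(u)-u$, $\Phi''$, $\Phi'''$ are bounded. Moreover, $\Phi''<0$ in $(u_*,u^*)$ and $\Phi''>0$ outside $[u_*,u^*]$. The temperature satisfies \eqref{regime}.
\end{assumption}

Any other positive asymptotic slope of $\Phi'$ can be normalized by rescaling. Let $\beta_-\le\beta_0\le\beta_+$ be the three branches of the inverse of $\Phi'$, and put
\[
W_m(u)=\Phi(u)-mu,\qquad H_\pm(m)=W_m(\beta_0(m))-W_m(\beta_\pm(m)).
\]
Since $H_\pm'=\beta_\pm-\beta_0$ and $H_+(p_*)=H_-(p^*)=0$, the values $p_M$, $p_b$, $p^b$ are well defined and lie in $(p_*,p^*)$.

The density $\rho_t$ of $u(t)$ evolves by a gradient flow of the free energy
\[
\mathcal F(\rho)=\int\Big(\sum_x\Phi(u_x)+\theta\log\rho\Big)\rho\,du .
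\]
With $\pi_x=p_x+\theta\,\partial_{u_x}\log\rho_t$, the standard entropy production inequality for reversible diffusions (see \cite{GPV88}) reads
\begin{equation}\label{eprod}
\mathcal F(\rho_t)+\int_0^t\E\sum_x|\nabla\pi_x|^2\,ds\le\mathcal F(\rho_0).
\end{equation}
Only differences of the $\pi_x$ will be used.

Let $U_\eps$, $P_\eps$, $\lambda_\eps$ be the piecewise constant functions of $(\tau,\xi)\in[0,\infty)\times\T^d$ given by $u_x$, $p_x$ and $\one\{u_x>\beta_0(p_M)\}$. We expect the values of $u$ to concentrate on
\[
\mathcal S_b=(-\infty,\beta_-(p^b)]\cup[\beta_+(p_b),\infty).
\]

\begin{assumption}[initial data]\label{ass:data}
The initial state is independent of $B$, we have $\mathcal F(\rho_0)\le CN^d$, and $U_\eps(0)\to U_\ini$ weakly in probability. If $b<b_c$, we also require that $\lambda_\eps(0)\to\lambda_\ini$ weakly in probability and that
\[
\E\|P_\eps(0)-P_\ini\|_{L^1}+\E\|\dist(U_\eps(0),\mathcal S_b)\|_{L^1}\to0 .
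\]
All three limits are deterministic.
\end{assumption}

A typical example consists of independent Gaussians with variance $\theta$ and means $\beta_\pm(P_\ini(\eps x))\in\mathcal S_b$. Here $P_\ini$ is continuous, and the signs form any pattern that has a weak limit.

\subsection{Microscopic dynamics of phase transitions}

A site whose surroundings have chemical potential $P$ moves in the potential $W_P$. By Kramers' law it needs a time of about $e^{H_-(P)/\theta}$ to leave the left well. The available time is $\eps^{-2}\approx e^{b/\theta}$. Hence the left phase should be frozen for $P<p^b$ and should disappear at once for $P>p^b$.

The second half of this statement follows from \eqref{eprod}. The first half is harder, for three reasons.
\begin{enumerate}
\item \emph{Thermal fluctuations.} The local entropy inequalities of the deterministic lattice acquire an It\^o term, whose macroscopic size $\theta\eps^{-2}$ diverges.
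\item \emph{Concentration.} Phase transitions may take place on a macroscopic null set, so local equilibrium at typical points says nothing about them. They could also trigger each other.
\item \emph{Intermediate scales.} The potential seen by a site could differ from $P$ on any of about $\log N\sim1/\theta$ dyadic scales. An error of order $\theta$ per scale would already move the thresholds by an amount of order one.
\end{enumerate}
We therefore compare the entropy balances of consecutive scales. In the rare regions where the field oscillates, the deterministic dissipation dominates the noise. Elsewhere the two scales see the same potential, and on the lowest scale Kramers' bound applies.

\subsection{Effective evolution equations}

For a nondecreasing function $\Upsilon$ let $\Gamma'=\Upsilon$ and $\Psi'=\Upsilon\circ\Phi'$. We set
\begin{align*}
\beta(P,\lambda)&=\lambda\,\beta_+(P\vee p_b)+(1-\lambda)\,\beta_-(P\wedge p^b),\\
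\eta(P,\lambda)&=\lambda\,\Psi\big(\beta_+(P\vee p_b)\big)+(1-\lambda)\,\Psi\big(\beta_-(P\wedge p^b)\big).
\end{align*}
A state $(P,\lambda)\in\mathbb R\times[0,1]$ is \emph{admissible} if
\begin{equation}\label{adm}
(P-p^b)_+(1-\lambda)+(p_b-P)_+\lambda=0 .
\end{equation}

\begin{definition}[entropy solution]\label{def}
Let $b<b_c$. An \emph{entropy solution with loop $[p_b,p^b]$} is a pair $(P,\lambda)$ on $(0,T)\times\T^d$ with $P\in L^2(0,T;H^1)$ and the following properties.
\begin{enumerate}
\item $(P,\lambda)$ is admissible almost everywhere.
\item $U=\beta(P,\lambda)$ is a weak solution of $\partial_\tau U=\Delta P$ with $U(0)=U_\ini$.
\item For all smooth nondecreasing $\Upsilon$ with $\supp\Upsilon'\subset(p_b,p^b)$ and all $0\le\varphi\in C_c^\infty([0,T)\times\T^d)$,
\begin{equation}\label{entropy}
\iint\eta(P,\lambda)\,\partial_\tau\varphi+\Gamma(P)\Delta\varphi-\Upsilon'(P)|\nabla P|^2\varphi\;+\int\eta(P_\ini,\lambda_\ini)\,\varphi(0)\ \ge0 .
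\end{equation}
\end{enumerate}
\end{definition}

The inequalities \eqref{entropy} are those of \cite{Plo94,EP04}, but only the levels inside the loop survive. To interpret them, fix $m\in(p_b,p^b]$, let $\Upsilon$ rise from $0$ to $1$ in a shrinking interval just below $m$, and normalize $\Psi(-\infty)=\Gamma(-\infty)=0$. Then
\begin{equation}\label{kink}
\Gamma(P)\to0,\qquad\eta(P,\lambda)\to\big(\beta_0(m)-\beta_-(m)\big)\lambda\qquad\text{uniformly for }P\le m .
\end{equation}

\begin{lemma}[hysteretic flow rule]\label{lem:flow}
An entropy solution satisfies $\partial_\tau\lambda\le0$ in every open set where $P\le p^b$. It satisfies $\partial_\tau\lambda\ge0$ in every open set where $P\ge p_b$.
\end{lemma}
\begin{proof}
Insert \eqref{kink} with $m=p^b$ into \eqref{entropy}. The second claim is symmetric.
\end{proof}

Suppose that $P$ is continuous near an interface between $\{\lambda=1\}$ and $\{\lambda=0\}$. By \eqref{adm} we have $P\in[p_b,p^b]$ on the interface. By Lemma \ref{lem:flow}, the set $\{\lambda=1\}$ can grow only where $P=p^b$ and shrink only where $P=p_b$. This is the flow rule of \cite{HH13} with $p_b,p^b$ in place of $p_*,p^*$.

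\section{Rigorous analysis for general double-well potentials}\label{sec:rig}

Assumptions \ref{ass:pot} and \ref{ass:data} hold throughout, and $\eps$ is small. Constants $c,C>0$ depend neither on $\eps$ nor on the scale index $j$ introduced below. The assumptions are invariant under $u\mapsto-u$, so every estimate has a mirror image.

\subsection{Local equilibrium}\label{sec:le}

For a random field $F$ we define the space-time mean
\[
\av F=\eps^{d+2}\sum_x\int_0^\infty e^{-\eps^2t}\,\E F_x(t)\,dt .
\]
A function of the configuration is identified with the field of its translates. Since $\mathcal F(\rho)\ge c\,\E\sum u_x^2-CN^d$, inequality \eqref{eprod} gives
\begin{equation}\label{fisher}
\sup_t\eps^d\,\E\sum_xu_x^2\le C,\qquad\av{|\nabla\pi|^2}\le C\eps^2,\qquad\av{(\pi_y-\pi_0)^2}\le C\eps^2|y|^2 .
\end{equation}
For a vector field $\alpha=(\alpha_y(u))$ with $\sum_y\alpha_y=0$ put
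\[
D_\alpha=\sum_y\alpha_y\partial_{u_y},\qquad V_\alpha=\alpha\cdot p-\theta\sum_y\partial_{u_y}\alpha_y .
\]
Integration by parts shows that
\begin{equation}\label{ibp}
\av{hV_\alpha-\theta D_\alpha h}=\av{h\,\alpha\cdot\pi}
\end{equation}
for the locally Lipschitz functions $h(u)$ used below. The choice $\alpha=\delta_y-\delta_0$, $h=p_y-p_0$ yields
\begin{equation}\label{transl}
\av{(p_y-p_0)^2}\le C\big(\theta+\eps^2|y|^2\big).
\end{equation}

Let $\bar p$ be the mean of $p$ over the cube $\mathcal R=\{1,\dots,\lceil\theta^{-2}\rceil\}^d$. Define
\[
h_m(u)=\one\{u\le\beta_+(m)\}\exp\frac{W_m(u\vee\beta_-(m))-W_m(\beta_0(m))}\theta .
\]

\begin{lemma}[barrier estimate]\label{lem:barrier}
Locally uniformly in $m\in(p_*,p^*)$ we have
\[
\av{h_m(u_0)\one\{\bar p\ge m+2\sqrt\theta\}}\le\theta^{-C}\big(\eps^2+e^{-H_+(m)/\theta}\big).
\]
\end{lemma}
\begin{proof}
Write $\omega=e^{-H_+(m)/\theta}$. We use \eqref{ibp} with $\alpha=\one_{\mathcal R}/|\mathcal R|-\delta_0$, so that $V_\alpha=\bar p-p_0$, and with $h=g\chi$, where
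\[
g=(h_m(u_0)-\omega)_+,\qquad\chi=\min\big\{1,\exp\big(\theta^{-2}(\bar p-m-2\sqrt\theta)\big)\big\}.
\]
Direct differentiation gives $gV_\alpha-\theta D_\alpha g\ge g(\bar p-m)-C\omega$ and $\theta|D_\alpha\chi|\le C\theta\chi$. On $\{\bar p\le m+\sqrt\theta\}$ we have $\chi(1+|\bar p-m|)\le C\omega$. Hence
\[
\tfrac12\sqrt\theta\av h\le\av{h|\alpha\cdot\pi|}+C\omega .
\]
Since $h\le1$ and $\av{(\alpha\cdot\pi)^2}\le C\theta^{-4}\eps^2$, Young's inequality completes the proof.
\end{proof}

For $b<b_c$, a \emph{zone} is a compact interval $Z\subset(\beta_0(p^b),\beta_0(p_b))$. Both barriers $H_\pm$ exceed $b$ on $\Phi'(Z)$.

\begin{corollary}[concentration on the stable phases]\label{cor:le}
We have $\av{\dist(u,\mathcal S_b)}\to0$. If $b<b_c$, then $\av{\one_Z(u)}\le\theta^{-C}\eps^2$ for each zone $Z$.
\end{corollary}
\begin{proof}
Let $Z\subset(u_*,u^*)$ be compact and $0<H<\min_{\Phi'(Z)}H_\pm$. Take a grid of mesh $\sqrt\theta$ in $\Phi'(Z)$. Suppose that $u_0\in Z$, and let $m'$ be the grid point closest to $p_0$. Then $h_m(u_0)\ge c$ for $m=m'-2\sqrt\theta$, and the mirror weight obeys the same bound for $m=m'+2\sqrt\theta$. Since $\bar p\ge m'$ or $\bar p\le m'$, Lemma \ref{lem:barrier} gives
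\begin{equation}\label{apriori}
\av{\one_Z(u)}\le\theta^{-C}\big(\eps^2+e^{-H/\theta}\big).
\end{equation}
For a zone we can take $H>b$, which proves the second claim.

Next let $m\in(p^b,p^*)$. Then $H_-(m)<\min\{b,H_+(m)\}$, and $h_m\ge e^{-H_-(m)/\theta}$ on $(-\infty,\beta_0(m)]$. So the event $\{u_0\le\beta_0(m),\ \bar p\ge m+2\sqrt\theta\}$ has vanishing mean. We also have $\av{|\bar p-p_0|}\to0$ by \eqref{transl}. Hence the event $\{u_0\le\beta_0(m),\ p_0\ge m+\delta\}$ has vanishing mean for each $\delta>0$. Every compact subset of $\mathbb R\setminus\mathcal S_b$ is covered by one such event, its mirror image, and a set as in \eqref{apriori}.
\end{proof}

From here until \S\ref{sec:limit} we assume $b<b_c$. Then $\theta\log N$ is bounded above and below, so $e^{-C/\theta}\le\eps^4$ for large $C$. The next lemma splits an observable into a deterministic noise level and a part controlled by the entropy production.

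\begin{lemma}[tail estimate]\label{lem:tail}
Let $Y(u)$ and $\alpha(u)$ satisfy $V_\alpha\ge Y-\omega$ and $|D_\alpha Y|\le\omega^2$ on $\{Y>\omega\}$, where $0<\omega\le C$. There is a constant $C_0$ such that, for $s\ge C_0\omega$ and $\hat Y=(Y-C_0\omega)_+$,
\begin{align}
\av{Y\one\{Y\ge s\}}&\le4\av{(|\alpha\cdot\pi|-s/8)_+}+4\omega e^{-s/(2\omega\theta)},\label{weak}\\
\av{\hat Y^2}&\le C\av{(\alpha\cdot\pi)^2}+C\eps^4.\label{strong}
\end{align}
In particular, let $\mathsf T$ be a linear map into a Euclidean space that annihilates constants. Then \eqref{weak} and \eqref{strong} hold for $Y=|\mathsf Tp|$, with $|\mathsf T\pi|$ in place of $|\alpha\cdot\pi|$, whenever $\omega\ge C(\sqrt\theta\|\mathsf T\|_{HS}+\|\mathsf T\|)$.
\end{lemma}
\begin{proof}
Let $C_0\ge16$ and $h=\big(\min\{1,e^{(Y-s)/(\omega\theta)}\}-e^{-s/(2\omega\theta)}\big)_+$. Then \eqref{ibp} gives
\[
\av{h(Y-2\omega)}\le\av{h|\alpha\cdot\pi|}+\omega e^{-s/(2\omega\theta)} .
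\]
Where $h>0$ we have $Y\ge s/2\ge8\omega$, and hence $|\alpha\cdot\pi|\le Y/4+(|\alpha\cdot\pi|-s/8)_+$. Since $h\ge1/2$ on $\{Y\ge s\}$, we obtain \eqref{weak}. Integration over $s\ge C_0\omega$ gives \eqref{strong} if $C_0$ is large.

For the last claim take $\alpha=\mathsf T^*\mathsf Tp/Y$. Then $V_\alpha\ge Y-C\theta\|\mathsf T\|_{HS}^2/Y$, $|D_\alpha Y|\le C\|\mathsf T\|^2$, and $|\alpha\cdot\pi|\le|\mathsf T\pi|$.
\end{proof}

\subsection{Upper bounds for the number of phase transitions}\label{sec:escape}

The loss $\theta^{-C}$ in Corollary \ref{cor:le} is too large for our purposes. We reduce it by showing that noise expels a site from the spinodal region within a time of order $\log(1/\theta)$. From now on $\Lambda$ denotes any factor of the form $C\log^C(1/\theta)$.

\begin{lemma}[spinodal occupation]\label{lem:escape}
Each zone $Z$ satisfies $\av{\one_Z(u)(1+|\Delta p|^2)}\le\Lambda\eps^2$.
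\end{lemma}
\begin{proof}
Let $Z'$ be a zone containing $Z$ in its interior, and let $Z''$ be related to $Z'$ in the same way.

\step{Static estimate}
Let $\phi$ be a cutoff function with $\one_Z\le\phi\le\one_{Z'}$. For a bond $(y,y')$ use \eqref{ibp} with $\alpha=\delta_y-\delta_{y'}$ and $h=\phi(u_0)^2(p_y-p_{y'})$. Young's inequality gives, uniformly in $y$,
\begin{equation}\label{static}
\av{\one_Z(u_0)|\Delta p_y|^2}\le C\eps^2+C\theta\av{\one_{Z'}(u)} .
\end{equation}

\step{Instability}
Put $T=C_1\log(1/\theta)$ and $R=C_2T$. Start from any configuration with $u_0(0)\in Z$. Let $t_*$ be the first time at which $|u_y(t)-u_y(0)|=1/T$ for some $|y|\le R$. We claim that $\mathbb P(t_*\le T)\ge3/8$.

Define a symmetric operator on bond fields by $\mathsf Hz=\nabla(a\dv z)$, where $a_y=\Phi''(u_y(0))$. Then $z\cdot\mathsf Hz=-\sum a(\dv z)^2$. Choose a unit vector $z_0$, supported near the origin, whose divergence is a multiple of $\delta_0$ minus the uniform distribution on a large fixed cube. Since $a_0\le-c$, we have $z_0\cdot\mathsf Hz_0\ge4c_1$ for some constant $c_1>0$.

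Let $\tilde u$ be the solution driven by $B+\frac12z_0\min\{t,t_1\}$, where $t_1\le1$ is a small constant. By Girsanov's theorem, the laws of $u$ and $\tilde u$ differ by at most $1/4$ in total variation. It therefore suffices to show that $t_*>T$ cannot hold for both paths.

We have $\tilde u-u=\dv z$, where $z(0)=0$ and
\[
\dot z=\nabla\big(a(t)\dv z\big)+\sqrt{\theta/2}\,z_0\one\{t<t_1\}
\]
with bounded difference quotients $a_y(t)$ of $\Phi'$. For small $t_1$, the quotient $n=z\cdot\mathsf Hz/|z|^2$ satisfies $n(t_1)\ge3c_1$, and $|z(t_1)|\ge c\sqrt\theta$. On $[t_1,T]$, Gronwall's lemma gives
\[
|z|\ge c\sqrt\theta e^{-CT},\qquad\big|e^{|y|}z\big|\le C\sqrt\theta e^{CT}.
\]
So for large $C_2$, the part of $z$ outside $\{|y|\le R-2\}$ has norm at most $|z|/T$.

If $t_*>T$ for both paths, it follows that $\dot z=\mathsf Hz+f$ on $[t_1,T]$ with $|f|\le C|z|/T$. Hence
\[
\dot n=\frac{2}{|z|^2}\Big(|(\mathsf H-n)z|^2+f\cdot(\mathsf H-n)z\Big)\ge-\frac C{T^2}.
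\]
Thus $n\ge2c_1$ and $\frac d{dt}\log|z|\ge c_1$. For large $C_1$ we get $|z(T)|\ge1/\theta$. On the other hand, $n\ge2c_1$ implies
\[
c|z|\le|\dv z|\le CR^{d/2}+C|z|/T .
\]
This contradiction proves the claim.

\step{Iteration}
With probability tending to one, $\sqrt{2\theta}\,|\dv B_y|\le1/(2T)$ on $[0,T]$ for all $|y|\le R$. So with probability at least $1/4$, some $|y|\le R$ satisfies $\int_0^{t_*\wedge T}|\Delta p_y|\,dt\ge1/(2T)$. Moreover, $u_0\in Z'$ up to time $t_*$. The Markov property and \eqref{static} therefore give
\[
\av{\one_Z(u)}\le CT^4\sum_{|y|\le R}\av{\one_{Z'}(u_0)|\Delta p_y|^2}\le\Lambda\big(\eps^2+\theta\av{\one_{Z''}(u)}\big).
\]
We iterate this finitely many times with nested zones and finish with Corollary \ref{cor:le}. This gives $\av{\one_Z(u)}\le\Lambda\eps^2$ for every zone, and \eqref{static} yields the remaining bound.
\end{proof}

We now fix an entropy. By approximation, and since constants can be added to $\Upsilon$, it suffices to prove \eqref{entropy} when
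\[
\Upsilon'=(\Xi')^2,\qquad\Xi'\in C_c^\infty(p_b,p^b),\qquad\Upsilon(-\infty)=\Psi(-\infty)=0,\qquad\Upsilon(\infty)=1 .
\]
Choose $I=[m_1,m_2]\subset(p_b,p^b)$ and $\varrho>0$ with $\supp\Upsilon'\subset[m_1+4\varrho,m_2-4\varrho]$. Let $\Pi$ be the projection of $\mathbb R$ onto $I$. Choose a zone $Z$ that contains $\beta_0(I)$ in its interior.

The \emph{phase} $\sigma_x(t)\in\{0,1\}$ switches to $1$ when $u_x$ reaches the right end of $Z$, and to $0$ when $u_x$ reaches the left end. Initially it records on which side of the midpoint of $Z$ the value $u_x$ lies.

\begin{corollary}[transitions and visits]\label{cor:count}
The jumps of $\sigma$ satisfy $\av{|d\sigma|}\le\Lambda\eps^2$. For $1\le s\le N^2$, the event that $u_x$ visits $Z$ during $[t,t+s]$ has mean at most $\Lambda s\eps^2$.
\end{corollary}
\begin{proof}
Let $\phi$ increase smoothly from $0$ to $1$ across $Z$. The number of jumps up to time $t$ is at most $2+\int_0^t(1-2\sigma_x)\,d\phi(u_x)$. The drift of $\phi(u_x)$ is bounded by $C\one_Z(u_x)(1+|\Delta p_x|)$, so Lemma \ref{lem:escape} proves the first claim. For the second, apply optional stopping to a cutoff function that equals $1$ on $Z$ and is supported in a larger zone.
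\end{proof}

\subsection{Coarse-grained fields}\label{sec:cg}

We first choose the scales. Let $k_\ell$ be even probability kernels supported in $\{|y|_\infty\le\ell\}$, with $|\nabla^ik_\ell|\le C\ell^{-d-i}$ for $i\le2$. For a lattice function $q$ with $\bar q=k_\ell*q$, the deviation from an affine function is measured by
\[
\mathsf W_\ell q=\ell^{-d/2}\big(q_y-\bar q_0-y\cdot\nabla\bar q_0\big)_{|y|_\infty\le\ell+1}.
\]
At frequency $\omega$, the Fourier symbol of $\mathsf W_\ell$ has norm at most $C\min\{\ell^2|\omega|^2,1\}$. Plancherel's identity and \eqref{fisher} thus give
\begin{equation}\label{square}
\sum_{\ell\text{ dyadic}}\ell^{-2}\av{|\mathsf W_\ell\pi|^2+(\ell|\nabla\pi|-\tfrac18)_+}\le C\av{|\nabla\pi|^2}\le C\eps^2 .
\end{equation}

Fix a small $\kappa>0$ that depends only on $d$. In exponents, $O(\kappa)$ is bounded by $C(d)\kappa$. Put $\ell_0=1$. By \eqref{square} we can choose
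\[
\ell_1\in[\theta^{-\kappa},\theta^{-2\kappa}],\qquad\ell_j\in[\ell_{j-1}^{1+2\kappa},\ell_{j-1}^{1+3\kappa}]\quad(j\ge2),
\]
such that the term with $\ell=\ell_j$ in \eqref{square} is at most $C\eps^2/\log\ell_j$. We stop at the first index $J$ with $\ell_J\ge N^{1-7\kappa}$, so that $\ell_J\le N^{1-4\kappa}$. Note that $\Lambda$ is smaller than any fixed positive power of $\ell_1$, and that
\begin{equation}\label{sum}
\sum_{j=1}^J(\log\ell_j)^{-1/2}\le C(\log\ell_1)^{-1/2}\to0 .
\end{equation}
With $K_0=\delta_0$ and $K_j=k_{\ell_j}*K_{j-1}$ we define
\[
U^j=K_j*u,\qquad P^j=K_j*p,\qquad\lambda^j=K_j*\sigma .
\]

As explained in \S\ref{sec:heur}, we cannot afford errors of order $\theta$ on every scale. We therefore replace the branches $\beta_\pm$ by thermal averages. Take smooth monotone cutoffs $\chi_\pm$ with values in $[0,1]$. The function $\chi_-$ equals $1$ to the left of $Z$, the function $\chi_+$ equals $1$ to the right of $Z$, and both vanish near $\beta_0(I)$. For $m\in I$ put
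\[
\beta^\theta_\pm(m)=\int u\,\chi_\pm e^{-W_m/\theta}\,du\Big/\int\chi_\pm e^{-W_m/\theta}\,du,
\]
and extend these functions to $\mathbb R$ with slope $1$. Laplace's method gives $|\beta^\theta_\pm-\beta_\pm|\le C\sqrt\theta$ on $I$ and $c\le\partial_m\beta_\pm^\theta\le C$. Hence the relation
\[
U=\beta^\theta(\mu,\lambda):=\lambda\beta_+^\theta(\mu)+(1-\lambda)\beta_-^\theta(\mu)
\]
defines a Lipschitz function $\mu(U,\lambda)$. We write $\mu^j=\mu(U^j,\lambda^j)$ and note that $|\mu^j-P^j|\le C$. Since $\beta^\theta$ is affine in $\lambda$, the value $\mu^j_x$ lies between the extreme values of $\mu^{j-1}$ on $x+\supp k_{\ell_j}$.

The corresponding entropy is
\[
\eta^\theta(U,\lambda)=\lambda\Psi_+(\mu)+(1-\lambda)\Psi_-(\mu),\qquad\Psi_\pm(\mu)=\Psi(\beta_\pm(m_1))+\int_{m_1}^\mu\Upsilon\,d\beta^\theta_\pm .
\]
Its derivatives are $\partial_U\eta^\theta=\Upsilon(\mu)$ and $\partial_\lambda\eta^\theta=-G(\mu)$, where
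\[
G=\Upsilon\,(\beta_+^\theta-\beta_-^\theta)-\Psi_++\Psi_-,\qquad G'=\Upsilon'\,(\beta_+^\theta-\beta_-^\theta)\ge0 .
\]
Up to $O(\sqrt\theta)$, the value $G(m_i)$ is the integral of $\Upsilon(m_i)-\Upsilon\circ\Phi'$ over $[\beta_-(m_i),\beta_+(m_i)]$. So $G<0$ below $\supp\Upsilon'$ and $G>0$ above it.

The function $\eta^\theta$ exceeds its tangent plane with slope $(\Upsilon(m),-G(m))$ by
\begin{equation}\label{breg}
0\le\int_m^\mu\big(\Upsilon(s)-\Upsilon(m)\big)\,\partial_s\beta^\theta(s,\lambda)\,ds\le C\,|\Upsilon(\mu)-\Upsilon(m)|\,|\mu-m| .
\end{equation}
We set $\eta^0=\Psi(u)$ and $\eta^j=\eta^\theta(U^j,\lambda^j)$ for $j\ge1$. Outside $Z$, the phase $\sigma$ tells on which side of $\beta_0(I)$ the value $u$ lies. Therefore
\begin{equation}\label{level0}
|\Pi\mu^0-\Pi p|+|\eta^0-\eta^\theta(u,\sigma)|\le Cr_0^2,\qquad r_0^2:=\sqrt\theta+\one_Z(u).
\end{equation}

For $j\ge1$ we measure slope, curvature, closure error and entropy excess by
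\[
v_j=\ell_j|\nabla P^j|,\quad w_j=|\mathsf W_{\ell_j}P^{j-1}|,\quad r_j=|\Pi\mu^j-\Pi P^j|,\quad E_j=k_{\ell_j}*\eta^{j-1}-\eta^j .
\]

\begin{lemma}[fluctuation bounds]\label{lem:fluct}
Each $f\in\{v_j,w_j,r_j\}$ satisfies $f\le C\ell_j^{-1/4}+\hat f$ with a field $\hat f\ge0$, where
\[
\av{\hat v_j^2+\hat r_j^2}\le C\eps^2\ell_j^2,\qquad\av{\hat w_j^2+v_j\one\{v_j\ge1\}}\le\frac{C\eps^2\ell_j^2}{\log\ell_j}.
\]
Moreover, $|E_j|\le C\big(v_j^2+w_j^2+r_j^2+k_{\ell_j}*r_{j-1}^2\big)$.
\end{lemma}
\begin{proof}
Write $\ell=\ell_j$ and $K=K_j$.

\step{Slope and curvature}
Both $v_j$ and $w_j$ have the form $|\mathsf Tp|$ with $\|\mathsf T\|\le C\ell^{-d/2}$ and $\|\mathsf T\|_{HS}\le C\ell_{j-1}^{-d/2}$. So Lemma \ref{lem:tail} applies with $\omega=C\ell^{-1/4}$. We use \eqref{strong}, and \eqref{weak} with $s=1$. Jensen's inequality and the choice of $\ell_j$ bound the right-hand sides as claimed.

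\step{Closure error}
Let $m=\Pi P^j_0$, and let $F(u,m)$ and $\mathsf t(u,m)$ be as in Lemma \ref{lem:stein}. Denote $K$-averages over $y$ by a bar and put $\alpha_y=K_y(\mathsf t(u_y,m)-\bar{\mathsf t})$. Since $|\partial_{u_y}m|+K_y\le C\ell^{-d}$, Lemma \ref{lem:stein} gives
\[
V_\alpha=\bar F-\bar{\mathsf t}\,(P^j_0-m)+O(\ell^{-d}).
\]
Let $Y=\bar F-(\sup\mathsf t)(P_0^j-m_2)_+$. Then $V_\alpha\ge Y-C\ell^{-d}$ and $|D_\alpha Y|\le C\ell^{-d}$. Moreover,
\[
|\alpha\cdot\pi|\le C\sum_{y,y'}K_yK_{y'}|\pi_y-\pi_{y'}| .
\]
Lemma \ref{lem:tail} yields $Y\le C\ell^{-d/2}+\hat Y$ with $\av{\hat Y^2}\le C\eps^2\ell^2$.

Next, $U^j_0-\beta^\theta(m,\lambda^j_0)=\bar F+O(K*\one_Z(u))$. For $P^j_0\le m_2$ this implies
\[
\Pi\mu^j_0-m\le CY_++C\,K*\one_Z(u),
\]
and for $P_0^j>m_2$ the left side is nonpositive. The mirror argument and Lemma \ref{lem:escape} complete the bound for $r_j$.

\step{Entropy excess}
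For $j=1$ we first replace $\eta^0$ by $\eta^\theta(u,\sigma)$ using \eqref{level0}. Then $E_j$ at the origin is the $k_\ell$-average of \eqref{breg} with $m=\mu_0^j$ and $\mu=\mu^{j-1}_y$.

If $|\Pi\mu-\Pi m|\le\varrho$, then either \eqref{breg} vanishes or both values lie in $I$. Otherwise we use $|\mu-m|\le C+|P^{j-1}_y-P^j_0|$. In both cases \eqref{breg} is at most
\[
C|\Pi\mu-\Pi m|^2+C|P^{j-1}_y-P^j_0|^2,
\]
and the claim follows.
\end{proof}

\begin{lemma}[initial excess]\label{lem:ini}
The numbers $\iota_j=\eps^d\sum_x\E|E_j(0,x)|$ satisfy $\sum_{j=1}^J\iota_j\to0$.
\end{lemma}
\begin{proof}
By \eqref{level0} and Assumption \ref{ass:data}, replacing $\eta^0$ by $\eta^\theta(u,\sigma)$ costs $o(1)$. Afterwards all $E_j$ are nonnegative, and their spatial means add up to that of $K_J*\eta^\theta(u,\sigma)-\eta^J$. At a site $x$ we subtract the tangent plane with $m=p_x$. By \eqref{breg}, this difference is then at most
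\[
C\sum_yK_J(y-x)\big(r_0^2(y)+|p_y-p_x|\big).
\]
Its mean tends to zero because $P_\eps(0)$ converges in $L^1$ and $\eps\ell_J\to0$.
\end{proof}

\subsection{Entropy production across the scales}\label{sec:ind}

It\^o's formula gives
\begin{equation}\label{ito}
d\eta^j=\Upsilon(\mu^j)\big(\Delta P^j\,dt+\sqrt{2\theta}\,K_j*\dv dB\big)+O(\theta\ell_j^{-d-2})\,dt-dA^j .
\end{equation}
Here $A^j$ is a pure jump process. Its jumps are the integrals $\int G(\mu)\,d\lambda$ over the jumps of $\lambda^j$ at fixed $U^j$. For $j=0$, formula \eqref{ito} holds with $\Upsilon(p)$ in place of $\Upsilon(\mu^0)$ and with $A^0=0$. Our aim is to show that $dA^J$ is nonnegative up to negligible errors.

We freeze all processes for $t<0$, so that the terms in \eqref{ito} vanish there. The integral in $\av\cdot$ is extended to negative times for fields that vanish for $t<-N^2$. Let $\phi$ be even and nonincreasing on $[0,1]$, with $\phi(0)=1$ and $\sqrt\phi\in C_c^\infty(-1,1)$. Put
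\[
L_j=\ell_j^{1+\kappa},\qquad\psi_j(t,x)=\phi(t/L_j^2)\prod_{n=1}^d\phi(x_n/L_j),\qquad a_j=\bar\psi_j*dA^j,
\]
where $\bar\psi_j$ is $\psi_j$ normalized to total mass one.

Fix $j\ge1$ and abbreviate
\[
L=L_j,\qquad k=k_{\ell_j},\qquad i=\max\{j-1,1\},\qquad\delta=\ell_i^{-\kappa}.
\]
For a point $(t,x)$ let $Q_\nu=\{|s-t|\le\nu L^2,\ |y-x|_\infty\le\nu L\}$, and let $\mathcal B$ be the spatial section of $Q_6$. Let $n$ be the number of jumps of $\sigma$ in $Q_6$. If $t>6L^2$, we add to $n$ the number of sites that visit $Z$ within $Q_6$. By Corollary \ref{cor:count},
\begin{equation}\label{n}
\av n\le\Lambda L^{d+2}\eps^2 .
\end{equation}
The point $(t,x)$ is \emph{quiet} if $t>6L^2$ and $\Pi\mu^i$ oscillates by at most $\delta$ on $Q_5$. All other points with $t\ge-L^2$ are \emph{active}.

We repeatedly use the exponential martingale inequality. For a continuous martingale $M$ starting at zero, with quadratic variation $[M]$, and for $\gamma,s>0$, it states that
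\begin{equation}\label{em}
\mathbb P\Big(\sup_t\Big(M_t-\frac\gamma{2\theta}[M]_t\Big)\ge\frac s\gamma\Big)\le e^{-s/\theta}.
\end{equation}
In particular, $M\le\frac\gamma{2\theta}[M]+(C+X)/\gamma$ with a random variable $X\ge0$ such that $\E X\le\eps^4$.

\begin{lemma}[active points are rare]\label{lem:rare}
We have $\av{\one_{\rm active}}\le\eps^2\ell_i^{2+O(\kappa)}$.
\end{lemma}
\begin{proof}
The points with $t\le6L^2$ contribute $C\eps^2L^2$. For the others write $\ell=\ell_i$. Let $Y^2$ be $\ell^{-d}$ times the sum over $\mathcal B$ of the squared deviations of $P^{i-1}$ from its mean on $\mathcal B$. On $Q_5$, the spatial oscillation of $P^i$ and the quantities $\ell|\nabla P^i|$ and $\ell^2|\Delta P^i|$ are at most $CY$. Lemma \ref{lem:tail} gives
\[
Y\le\ell^{-1/4+O(\kappa)}+\hat Y,\qquad\av{\hat Y^2}\le\eps^2\ell^{2+O(\kappa)} .
\]
Take a grid of mesh about $c\delta\ell$ in the spatial section of $Q_5$. It has $\ell^{O(\kappa)}$ points. Consider the following conditions, with $c$ small.
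\begin{enumerate}
\item[(a)] $n\le c\delta\ell^d$.
\item[(b)] The time average over $Q_5$ of $Y+\sum_{\rm grid}r_i$ is at most $c\delta(\ell/L)^2$.
\item[(c)] The martingale part of $U^i$ varies by at most $c\delta$ at each site of $Q_5$.
\end{enumerate}
By \eqref{n}, Lemma \ref{lem:fluct} and Chebyshev's inequality, (a) and (b) fail with mean at most $\eps^2\ell^{2+O(\kappa)}$. The martingale in (c) is a Brownian motion with final variance at most $C\theta L^2\ell^{-d-2}$. So (c) fails with probability $O(\eps^4)$.

If all three conditions hold, then $\lambda^i$, $U^i$ and hence $\mu^i$ vary in time by at most $Cc\delta$. By (b) there is a time at which $Y+\sum_{\rm grid}r_i\le c\delta$. At this time $\Pi\mu^i$ oscillates by at most $Cc\delta$ on the grid. Moreover, $|\nabla\mu^i|\le C/\ell$ because $u-p$ and $\sigma$ are bounded. So the point is quiet.
\end{proof}

\begin{lemma}[comparison at active points]\label{lem:active}
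We have
\[
\av{\one_{\rm active}\big(a_j-\bar\psi_j*k*dA^{j-1}\big)_-}\le C\eps^2\big((\log\ell_i)^{-1/2}+\iota_j\big).
\]
\end{lemma}
\begin{proof}
Subtracting the identities \eqref{ito} for $j-1$ and $j$ gives
\[
a_j-\bar\psi_j*k*dA^{j-1}=\partial_t\bar\psi_j*E_j-\bar\psi_j*\big(\mathcal D\,dt+O(\theta\ell_{j-1}^{-d-2})\,dt+dM\big).
\]
Here $M$ is the martingale part, and
\[
\mathcal D=k*\big(\Upsilon(\mu^{j-1})\Delta P^{j-1}\big)-\Upsilon(\mu^j)\Delta P^j,
\]
again with $p$ in place of $\mu^0$. For a field $f\le C\ell_i^{-1/4}+\hat f$, Lemma \ref{lem:rare} implies
\begin{equation}\label{floor}
\av{\one_{\rm active}\,L^{-d-2}\int_{Q_2\cap\{s>0\}}f^2}\le\eps^2\ell_i^{3/2+O(\kappa)}+C\av{\hat f^2},
\end{equation}
where the integral includes the sum over sites.

\step{Excess and It\^o terms}
We have $|\partial_t\bar\psi_j|\le CL^{-d-4}$. By Lemma \ref{lem:fluct} and \eqref{floor}, positive times contribute at most $C\eps^2\ell_j^2/L^2=C\eps^2\ell_j^{-2\kappa}$ to the excess term. Negative times contribute $C\eps^2\iota_j$. The It\^o term contributes $\theta\ell_{j-1}^{-d-2}\eps^2\ell_i^{2+O(\kappa)}\le\eps^2\ell_i^{-1/2}$, where for $j=1$ we use $\ell_1\le\theta^{-2\kappa}$.

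\step{Drift}
Apply Lemma \ref{lem:comm} to $q=P^{j-1}$ with $\gamma=\ell_j^{-1/2}$. Replacing $\Upsilon(\mu^j)$ by $\Upsilon(P^j)$ costs $Cr_j|\Delta P^j|\le C\ell_j^{-2}r_jw_j$, and likewise on level $j-1$. Hence
\[
\mathcal D+\gamma\,k*D[P^{j-1}]\le\frac C{\ell_j^2}\Big(w_j(w_j+v_j+r_j)+\gamma v_j^2+v_j\one\{v_j\ge1\}\Big)+\frac C{\ell_{j-1}^2}\,k*(w_{j-1}r_{j-1}),
\]
where the last term is absent for $j=1$. We use \eqref{floor}, Lemma \ref{lem:fluct} and the Cauchy--Schwarz inequality. They show that the right side contributes at most $C\eps^2(\log\ell_i)^{-1/2}$.

\step{Martingales}
Test with $\psi_j$. The martingale coming from a level $l\in\{j-1,j\}$ with $l\ge1$ has quadratic variation at most $C\theta\ell_l^{-2}L^{d+2}$. By \eqref{em} it is bounded by $(C+X)\ell_l^{-1}L^{(d+2)/2}$. After division by $L^{d+2}$, its contribution on the active set is at most $\eps^2\ell_i^{-d/2+O(\kappa)}$.

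The martingale from level $0$ occurs only for $j=1$. Write $\tilde\psi=k*\psi_1$. By \eqref{diss},
\[
[M]=2\theta\int\sum|\nabla(\tilde\psi\,\Upsilon(p))|^2\,dt\le C\theta\int\sum\tilde\psi\,D[p]\,dt+C\theta L^d .
\]
So \eqref{em} bounds this martingale by
\[
\gamma\int\sum\tilde\psi\,D[p]\,dt+C\gamma L^d+C(1+X)/\gamma .
\]
The first term is absorbed by the dissipation retained in the drift estimate. The other two contribute at most $\eps^2\ell_1^{-1/2+O(\kappa)}$.
\end{proof}

The next lemma is the place where Kramers' upper bound for the transition rate enters.

\begin{lemma}[quiet points on the first scale]\label{lem:kramers}
For $j=1$ we have $\av{\one_{\rm quiet}(a_1)_-}\le C\eps^2\ell_1^{-\kappa/2}$.
\end{lemma}
\begin{proof}
Center $\psi_1$ at a quiet point, and let $m$ be a value of $\Pi\mu^1$ on $Q_5$. Since $G$ is Lipschitz and $G=G\circ\Pi$,
\[
\int\sum\psi_1\,dA^1=G(m)F+O(\delta n),\qquad F=\int\sum\tilde\psi\,d\sigma,\qquad\tilde\psi=K_1*\psi_1 .
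\]
By symmetry we may assume $G(m)<0$. Then $\mu^1\le m_2-3\varrho$ on $Q_5$, and we need an upper bound for $F$. Note that $F=0$ if $n=0$. Also $|F|\le CL^d$, by integration by parts in time. Since $L^{d+2}\le\theta^{-1/2}$, events of probability $e^{-b'/\theta}$ with $b'>b$ are negligible.

\step{Auxiliary entropies}
Define
\[
g=(p-m_2)_+,\quad S(u)=\int_{-\infty}^u(\Phi'-m_2)_+,\quad H=H_-(m_2)>b,\quad e=S(u)-H\sigma .
\]
Let $\check g,\check S,\check H,\check e$ be the same objects with $m_2-\varrho$ in place of $m_2$. Outside $Z$ we have $0\le e\le Cg^2$ and $0\le\check e\le C\check g^2$, and $\check e\ge c$ wherever $g>0$. Inside $Z$, both $e$ and $\check e$ are bounded.

Let $Y^2=\sum_{\mathcal B}(p-P^1)^2$. Since $\theta L^d\le1$, Lemma \ref{lem:tail} gives $Y\le C+\hat Y$ with $\av{\hat Y^2}\le CL^d\ell_1^2\eps^2$. On $Q_5$ we have $(P^1-m_2+\varrho)_+\le C\hat r_1$. Hence
\[
L^{-2}\int_{Q_5}\check g^2\le C(1+\mathcal E),\qquad\mathcal E:=L^{-2}\int_{|s-t|\le5L^2}\Big(\hat Y^2+\sum_{\mathcal B}\big(\hat r_1^2+\one_Z(u)\big)\Big)ds,
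\]
and $\av{\mathcal E}\le C\ell_1^{-2\kappa}L^{d+2}\eps^2$.

\step{Smooth weights}
Let $0\le\zeta\le1$ be deterministic and supported in $Q_4$, with $|\nabla\zeta|\le C/L$ and $|\partial_t\zeta^2|\le C/L^2$. We have $\check g\Delta p\le\check g\Delta\check g$, and so
\[
\sum\zeta^2\check g\Delta p\le-\sum|\nabla(\zeta\check g)|^2+CL^{-2}\sum_{Q_5}\check g^2,
\]
where the last sum runs over the spatial section. Apply It\^o's formula to $\sum\zeta^2\check e$, and use \eqref{em} with a small constant $\gamma$. Outside an event of probability $\eps^4$ we obtain, for all $s$,
\begin{equation}\label{cacc}
\sum\zeta^2\check e(s)+\frac12\int^s\sum|\nabla(\zeta\check g)|^2+\check H\int^s\sum\zeta^2\,d\sigma\le C(1+\mathcal E).
\end{equation}
The choice $\zeta^2=\tilde\psi$ gives $F\le C(1+\mathcal E)$. In the case $n+\mathcal E>L^{1/8}$ this implies
\begin{equation}\label{goal}
F\le C\big(L^{-1/8}n+\mathcal E\big).
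\end{equation}

Now suppose that $n\ge1$ and $n+\mathcal E\le L^{1/8}$, and take $\zeta=1$ on $Q_3$. At any time, at most $n$ sites lie in $Z$. So \eqref{cacc} shows that $\int_{Q_3}|\nabla g|^2\le CL^{1/8}$, and that $g$ is positive on at most $CL^{1/8}$ sites of $Q_3$ at any time. Along a lattice line, each site of $Q_2$ is therefore within distance $CL^{1/8}$ of a zero of $g$. This gives
\begin{equation}\label{fk}
\int_{Q_2}g^2\le CL^{3/8}.
\end{equation}

\step{Sharp weights}
Consider a box $(s_1,s_2]\times\mathcal B'$. The process $\sum_{\mathcal B'}S(u)$ has drift at most $\sum_{\mathcal B'}g\Delta g+C\theta L^d$. Its martingale part satisfies $d[M]=2\theta\sum|\nabla(\one_{\mathcal B'}g)|^2dt$. Moreover,
\[
\sum_{\mathcal B'}g\Delta g+\sum|\nabla(\one_{\mathcal B'}g)|^2=\sum_{\partial\mathcal B'}g_xg_y,
\]
where the last sum runs over the bonds leaving $\mathcal B'$. Fix $b'\in(b,H)$ and use \eqref{em} with $\gamma=1$. Outside an event of probability $e^{-b'/\theta}$,
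\[
H\sum_{\mathcal B'}\big(\sigma(s_2)-\sigma(s_1)\big)\le b'+o(1)+\mathcal X,\qquad\mathcal X=\sum_{\mathcal B'}\big(|e(s_1)|+|e(s_2)|\big)+\int_{s_1}^{s_2}\sum_{\partial\mathcal B'}g_xg_y .
\]
The left side is an integer multiple of $H$, and $b'<H$. Hence the left side is at most $C\mathcal X$.

By the layer cake formula for $\phi$, the function $\tilde\psi$ is a probability mixture of indicators of such boxes inside $Q_2$. In this mixture $s_1$ and $s_2$ have densities at most $CL^{-2}$, and each bond belongs to $\partial\mathcal B'$ with probability at most $C/L$. Averaging over the boxes gives
\[
F\le CL^{-1}\int_{Q_2}g^2+C\mathcal E
\]
up to a term with expectation at most $CL^de^{-b'/\theta}$. By \eqref{fk} and $n\ge1$, this is again \eqref{goal}. The lemma now follows from \eqref{n} and the bound for $\av{\mathcal E}$.
\end{proof}

\begin{corollary}[approximate entropy inequality]\label{cor:entropy}
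The field $\tilde\eta=\bar\psi_J*\eta^J$ satisfies
\begin{equation}\label{approx}
\partial_t\tilde\eta\le\bar\psi_J*\Big(\one_{t>0}\big(\Delta\Gamma(P^J)-D[P^J]\big)\Big)+\mathcal R,\qquad\mathcal R\ge0,\quad\av{\mathcal R}=o(\eps^2).
\end{equation}
Up to an error that tends to zero in mean, $\tilde\eta$ is a spatial average of $\Psi(u)$ over a distance $o(N)$. This holds for $t>0$ and also at $t=-L_J^2$.
\end{corollary}
\begin{proof}
\step{Induction over the scales}
Let $j\ge2$, and let $m$ be a value of $\Pi\mu^{j-1}$ near a quiet point. Then $\Pi\mu^{j-1}$ and $\Pi\mu^j$ are both within $\delta$ of $m$ on $Q_2$. So both $a_j$ and $\bar\psi_j*k*dA^{j-1}$ equal
\[
G(m)\,\bar\psi_j*d\lambda^j+O(\delta nL^{-d-2}).
\]
Furthermore, $|\psi_j-\psi_j*\bar\psi_{j-1}|\le CL_{j-1}/L_j\le C\ell_j^{-\kappa}$. At every point we therefore have
\[
\bar\psi_j*k*dA^{j-1}=\bar\psi_j*k*a_{j-1}+O(\ell_j^{-\kappa}nL^{-d-2}).
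\]
Together with \eqref{n} and Lemmas \ref{lem:active} and \ref{lem:kramers}, this yields for all $j\ge1$, with $a_0=0$,
\[
\av{(a_j)_-}\le e^{\eps^2L_j^2}\av{(a_{j-1})_-}+C\eps^2\big((\log\ell_i)^{-1/2}+\iota_j\big).
\]
The product of the prefactors is bounded. So \eqref{sum} and Lemma \ref{lem:ini} give $\av{(a_J)_-}=o(\eps^2)$.

\step{The top scale}
Convolve \eqref{ito} for $j=J$ with $\bar\psi_J$, and use $\Upsilon(P^J)\Delta P^J=\Delta\Gamma(P^J)-D[P^J]$. Since $\ell_J^{-5/2}=o(\eps^2)$, the closure error $C\ell_J^{-2}w_Jr_J$ has mean $o(\eps^2)$ by Lemma \ref{lem:fluct}. The It\^o and martingale terms have mean $O(\ell_J^{-2-d/2})=o(\eps^2)$. This proves \eqref{approx}.

\step{Identification}
By Lemma \ref{lem:fluct}, $\av{|\eta^J-K_J*\Psi(u)|}\le\sum_j\av{|E_j|}\to0$. Lemma \ref{lem:ini} gives the same at time zero. Finally, over a time $L_J^2$ the field $\eta^J$ changes in mean by at most
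\[
CL_J^2\ell_J^{-2}\av{w_J}+CL_J\ell_J^{-1-d/2}+\Lambda L_J^2\eps^2=o(1).\qedhere
\]
\end{proof}

\subsection{Convergence results and verification of the limit dynamics}\label{sec:limit}

We return to general $b$ and fix $T<\infty$. We regard $(P_\eps,\lambda_\eps)$ as a random element of
\[
L^1((0,T)\times\T^d)\times\{0\le\lambda\le1\},
\]
with the strong topology in the first factor and the weak$\star$ topology in the second.

\begin{theorem}[macroscopic limit]\label{thm:main}
Under Assumptions \ref{ass:pot} and \ref{ass:data}, the laws of $(P_\eps,\lambda_\eps)$ are tight, and
\[
\E\|U_\eps-\beta(P_\eps,\lambda_\eps)\|_{L^1}\to0 .
\]
\begin{enumerate}
\item If $b\ge b_c$, then $U_\eps\to U$ weakly and $P_\eps\to(\Phi^{**})'(U)$ strongly, both in probability. Here $U$ is the unique weak solution in $L^2$ of $\partial_\tau U=\Delta(\Phi^{**})'(U)$ with $U(0)=U_\ini$.
\item If $b<b_c$, then every limit law is concentrated on entropy solutions with loop $[p_b,p^b]$.
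\end{enumerate}
\end{theorem}
\begin{proof}
Let $\|\cdot\|$ be the $L^1$ norm with respect to probability, time and space. The fields $U_\eps$ and $P_\eps$ are bounded in the corresponding $L^2$ norm.

\step{Local equilibrium}
By Corollary \ref{cor:le}, the following three quantities tend to zero in $\|\cdot\|$:
\[
U_\eps-\beta(P_\eps,\lambda_\eps),\qquad\Psi(U_\eps)-\eta(P_\eps,\lambda_\eps),\qquad\text{the left side of \eqref{adm} at }(P_\eps,\lambda_\eps).
\]
Let a superscript $r$ denote spatial mollification on the macroscopic scale $r$. By \eqref{transl}, the same statements hold for $U_\eps^r$, $\Psi(U_\eps)^r$ and the pair $(P_\eps,\lambda_\eps^r)$, if we let first $\eps\to0$ and then $r\to0$.

\step{Regularity in time}
Both $f_\eps=U^r_\eps$ and, for $b<b_c$, $f_\eps=\Psi(U_\eps)^r$ satisfy
\begin{equation}\label{time}
\limsup_{\eps\to0}\|f_\eps(\cdot+h)-f_\eps\|\le C_rh .
\end{equation}
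For $U_\eps^r$ this follows from \eqref{lattice}, since the mollified martingale has variance $O(\theta\eps^d)$. For $\Psi(U_\eps)^r$ we use Corollary \ref{cor:entropy}. By \eqref{approx}, the positive part of $\partial_\tau\tilde\eta^r$ is bounded in $\|\cdot\|$. By \eqref{fisher}, $\tilde\eta^r$ is bounded in mean at each time. Hence its expected total variation is bounded.

\step{Tightness}
We claim that $\beta$ and the entropies $\eta$ determine $P$ among admissible states. Suppose that $\beta(P_1,\lambda_1)=\beta(P_2,\lambda_2)$ and $P_1<P_2$. Then $\lambda_1>\lambda_2$, and so $p_b\le P_1<P_2\le p^b$. This is impossible for $b\ge b_c$. For $b<b_c$, formula \eqref{kink} with $m=P_2$ provides an entropy that separates the two states.

Given $M$ and $\delta$, compactness now yields finitely many entropies and a number $\delta'>0$ with the following property. Take two states with $|P|\le M$ that satisfy \eqref{adm} up to $\delta'$. If $\beta$ and these entropies agree on them up to $\delta'$, then $|P_1-P_2|\le\delta$.

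We apply this to $(P_\eps,\lambda_\eps^r)$ at the times $\tau$ and $\tau+h$. The first two steps give
\[
\lim_{h\to0}\limsup_{\eps\to0}\|P_\eps(\cdot+h)-P_\eps\|=0 .
\]
Together with \eqref{transl} and the Kolmogorov--Riesz criterion, this proves tightness.

\step{Limit equations}
Let $(P,\lambda)$ be a limit in law. It is admissible, and \eqref{transl} gives $\E\|\nabla P\|_{L^2}^2<\infty$. The functions $\beta$ and $\eta$ are affine in $\lambda$, and continuous with linear growth in $P$. We can therefore pass to the limit in the weak form of \eqref{lattice} and obtain $\partial_\tau U=\Delta P$ with $U(0)=U_\ini$.

For $b\ge b_c$, admissibility means $P=(\Phi^{**})'(U)$. Since this function is monotone, the $H^{-1}$ distance between two solutions does not increase. So the limit is unique and deterministic.

For $b<b_c$ we test \eqref{approx} with $\varphi\ge0$, extended smoothly to negative times, and integrate from $t=-L_J^2$. By \eqref{transl} we have $\av{|P^J-p|}\to0$. Corollary \ref{cor:entropy} and Assumption \ref{ass:data} then identify all terms of \eqref{entropy} except the dissipation.

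For the dissipation we use \eqref{diss} and, with a smooth macroscopic vector field $\Theta$,
\[
|\nabla\Xi(P^J)|^2\ge2\eps\,\Theta\cdot\nabla\Xi(P^J)-\eps^2|\Theta|^2 .
\]
After summation by parts we can pass to the limit. The supremum over a countable dense set of fields $\Theta$ gives $\iint\Upsilon'(P)|\nabla P|^2\varphi$. Countably many $\Upsilon$ and $\varphi$ suffice, so \eqref{entropy} holds almost surely for all of them.
\end{proof}

\begin{remark}[sharpness of the critical temperature]
Let $b<b_c$ and consider the supersaturated state $P_\ini\equiv m\in(p_M,p^b)$, $\lambda_\ini\equiv0$. Use \eqref{entropy} with $\supp\Upsilon'\subset(m,p^b)$ and $\varphi$ independent of $\xi$. This gives $\lambda=0$ and $P\le m$, and conservation of mass forces $P\equiv m$. So the whole family converges, and the metastable state survives for all macroscopic times. For $b\ge b_c$, the same data decompose immediately into a mixture with $P=p_M$.
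\end{remark}

\appendix
\section{Two deterministic estimates}\label{app}

For $m\in I$ let $F(u,m)=\sum_\pm\chi_\pm(u)\big(u-\beta^\theta_\pm(m)\big)$. This function is Lipschitz, uniformly in $\theta$, and equals $u-\beta^\theta(m,\sigma)$ outside $Z$.

\begin{lemma}[Stein kernel]\label{lem:stein}
There is a function $\mathsf t(u,m)$ such that
\[
(\Phi'-m)\,\mathsf t-\theta\partial_u\mathsf t=F,\qquad0\le\mathsf t\le C,\qquad\theta|\partial_u\mathsf t|+\theta|\partial_m\mathsf t|\le C .
\]
\end{lemma}
\begin{proof}
Take $\mathsf t=\mathsf t_++\mathsf t_-$ with
\[
\mathsf t_\pm(u,m)=\frac1\theta\int_u^\infty\chi_\pm(s)\,(s-\beta^\theta_\pm)\,e^{(W_m(u)-W_m(s))/\theta}\,ds .
\]
The differential equation is immediate. By the definition of $\beta_\pm^\theta$, the integral over $(u,\infty)$ equals minus the integral over $(-\infty,u)$. Hence $\mathsf t_\pm\ge0$, and $\mathsf t_\pm$ vanishes outside $\supp\chi_\pm$.

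For $u\in\supp\chi_\pm$ we use the half-line that does not contain $\beta=\beta_\pm(m)$. On $\supp\chi_\pm$ we have $(s-\beta)W_m'(s)\ge c(s-\beta)^2$. So on the domain of integration,
\[
W_m(s)-W_m(u)\ge c\big(|s-\beta|^2-|u-\beta|^2\big)\ge c|s-u|^2 .
\]
Together with $|s-\beta^\theta_\pm|\le|s-\beta|+C\sqrt\theta$, this gives $\mathsf t_\pm\le C$.

To estimate the derivatives, substitute $s=u+r$ and differentiate under the integral. The derivatives of $\chi_\pm(s)(s-\beta_\pm^\theta)$ are bounded. Those of the exponent are $O(|r|/\theta)$, and $|r|e^{-cr^2/(2\theta)}\le C$. This yields the last bound.
\end{proof}

Let $R(s,s')=\Gamma(s)-\Gamma(s')-\Upsilon(s')(s-s')\ge0$. For a lattice function $q$ put
\[
D[q]_y=\sum_{y'\sim y}R(q_{y'},q_y)=\Delta\Gamma(q)_y-\Upsilon(q_y)\Delta q_y .
\]
For a weight $\varphi\ge0$, let $\varphi_\wedge$ denote its minimum over the two ends of a bond. The Cauchy--Schwarz inequality gives
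\begin{equation}\label{diss}
\sum\varphi\,D[q]\ge\sum\varphi_\wedge\,\nabla\Upsilon(q)\cdot\nabla q\ge\sum\varphi_\wedge|\nabla\Xi(q)|^2 .
\end{equation}

\begin{lemma}[commutator estimate]\label{lem:comm}
Let $k=k_\ell$, $\bar q=k*q$, $v=\ell|\nabla\bar q|$, $w=|\mathsf W_\ell q|$ and $\ell^{-1}\le\gamma\le1$. Then $\ell^2|\Delta\bar q|\le Cw$ and
\[
k*\big(\Upsilon(q)\Delta q\big)-\Upsilon(\bar q)\Delta\bar q+\gamma\,k*D[q]\le C\ell^{-2}\big(w^2+wv+\gamma v^2+v\one\{v\ge1\}\big).
\]
\end{lemma}
\begin{proof}
We work at the origin and set $a_y=\bar q_0+y\cdot\nabla\bar q_0$. The first claim follows from $\Delta\bar q_0=\sum\Delta k\,(q-a)$. Summation by parts shows that
\[
\mathcal T[q]:=\sum k\,\big(\Upsilon(q)-\Upsilon(\bar q_0)\big)\Delta q=\sum\Delta k\,R(q,\bar q_0)-\sum k\,D[q].
\]
The left side of the second claim is $(1-\gamma)\mathcal T[q]+\gamma\sum\Delta k\,R(q,\bar q_0)$. The last sum is at most $C\ell^{-2}(w^2+v^2)$, so it remains to bound $\mathcal T[q]$.

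For $v\ge1$ we use $R(s,s')\le C|s-s'|$ and get $\mathcal T[q]\le C\ell^{-2}(w+v)\le C\ell^{-2}(wv+v)$.

For $v<1$ we compare with $\mathcal T[a]=0$. First,
\[
|R(q,\bar q_0)-R(a,\bar q_0)|\le C|q-a|\big(|q-a|+v\big).
\]
Second, \eqref{diss} and convexity give
\[
\sum k\,D[q]\ge\sum k_\wedge|\nabla\Xi(a)|^2-2\sum\dv\big(k_\wedge\nabla\Xi(a)\big)\big(\Xi(q)-\Xi(a)\big).
\]
Here $|\dv(k_\wedge\nabla\Xi(a))|\le C\ell^{-d-2}v$, so the last term is $O(\ell^{-2}vw)$. Third, Taylor expansion gives
\[
\sum k_\wedge|\nabla\Xi(a)|^2=\sum k\,D[a]+O(\ell^{-3}v^2).
\]
Altogether $\mathcal T[q]\le C\ell^{-2}(w^2+wv+v^2/\ell)$.
\end{proof}

\end{document}
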